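\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,linkcolor=red!50!black,citecolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Win}{Win}
\DeclareMathOperator{\fIsoc}{fIsoc}
\DeclareMathOperator{\Hom}{RHom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cone}{cone}
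\DeclareMathOperator*{\colim}{colim}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Nyg}{\mathrm{Nyg}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\Beil}{\mathrm{Beil}}
\newcommand{\Tet}{\mathrm{T}_{\text{\'et}}}
\newcommand{\Dl}{\mathrm{D}_{\mathrm{lisse}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cRi}{\mathcal{R}^{\mathrm{int}}}
\newcommand{\cS}{\mathcal{S}}
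\newcommand{\sA}{\mathsf{A}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title[$F$-gauges up to isogeny]{Perfect $F$-gauges up to isogeny without smoothness or properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a quasicompact quasiseparated $p$-adic formal scheme with $F$-finite reduction, for instance any formal scheme of finite type over the ring of integers of a $p$-adic field. We prove that the idempotent completion of $\Perf(X^{\Syn})[1/p]$ is the category of admissible filtered $F$-isocrystals in perfect complexes on $X$. Pentland proved this for smooth proper $X$. In particular, the Beilinson fiber square holds on $X$ with coefficients in any perfect $F$-gauge. We deduce the result from an integral one, which identifies perfect complexes on the analytic locus of $X^{\Syn}$ with lisse $\Z_p$-complexes on the generic fiber equipped with an associated filtered $F$-isocrystal.
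\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $K/\Q_p$. Building on Kisin \cite{Kis}, Bhatt and Scholze \cite{BS2} identified lattices in crystalline representations of $G_K$ with prismatic $F$-crystals on $\O_K$. The corresponding derived objects on a $p$-adic formal scheme $X$ are the perfect $F$-gauges, that is, the perfect complexes on the syntomification $X^{\Syn}$ of Drinfeld and Bhatt--Lurie \cite{Bha}. They have an \'etale realization
\[\Tet:\Perf(X^{\Syn})\to \Dl(X_\eta,\Z_p).\]
For smooth $X$, crystalline local systems were described by prismatic $F$-crystals in \cite{GR,DLMS}, and these were lifted to $F$-gauges in \cite{GL}. Pentland completed the picture.

\begin{theorem}[{Pentland, \cite[Theorem A]{Pen}}]
If $X$ is smooth over $\O_K$, then $\Tet$ identifies reflexive $F$-gauges on $X$ with crystalline $\Z_p$-local systems on $X_\eta$.
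\end{theorem}

More recently, Guo \cite{Guo} attached a coherent $F$-gauge to every crystalline local system when $X$ is regular. The whole category of perfect $F$-gauges has been described up to isogeny by Hauck \cite{Hau1} for $X=\Spf\Z_p$, and then as follows.

\begin{theorem}[{Pentland, \cite[Theorem B]{Pen}}]\label{thm:pen}
If $X$ is smooth and proper over $\O_K$, then $\Perf(X^{\Syn})[1/p]$ is equivalent to the category $\Perf^{\adm}_{\fIsoc^\varphi}(X)$ of filtered $F$-isocrystals in perfect complexes whose cohomology objects are admissible.
\end{theorem}

Each hypothesis plays a role in the proof. Full faithfulness is a version with coefficients of the Beilinson fiber square of \cite{AMMN}. Both in \cite{Pen} and in \cite{Hau2} it is obtained by pushing forward to a point, which requires properness; the case of nonproper smooth $X$ is left open in \cite[Remark 4.16]{Pen}. Essential surjectivity is reduced to local systems by a $t$-structure, which requires regularity. We remove both hypotheses.

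From now on $X$ is a quasicompact quasiseparated (qcqs) $p$-adic formal scheme, possibly derived, which is \emph{$F$-finite}: for each affine open $\Spf R$, the ring $\pi_0(R)/p$ is finite over its subring of $p$th powers. This includes every formal scheme of finite type over $\O_K$ or $\O_{\mathbf{C}_p}$, with no condition of flatness or reducedness. Write $\bar X=X\otimes^{L}\F_p$, and write $\cC_\Q$ for the idempotent completion of $\cC[1/p]$. The category of \emph{filtered $F$-isocrystals in perfect complexes} is
\[\fIsoc(X):=\Perf(\bar X^{\Syn})_\Q\times_{\Perf(X^{\dR})_\Q}\Perf(X^{\dR,+})_\Q .\]
For $X$ over $\O_K$ one may equally use the special fiber and the de Rham stacks relative to $\O_K$, as in \cite{Pen}; see Proposition \ref{prop:OK}. Restriction gives a symmetric monoidal functor $\Beil:\Perf(X^{\Syn})_\Q\to\fIsoc(X)$.

An object $D$ of $\fIsoc(X)$ determines a perfect complex $\cE(D)$ on the relative Fargues--Fontaine curve $\FF_{X_\eta}$, by modifying the complex attached to the $F$-isocrystal according to the filtration (\S\ref{sec:proofs}). We call $D$ \emph{admissible} if $\cE(D)$ is a retract of $L\otimes\O_{\FF}$ for some $L\in\Dl(X_\eta,\Z_p)$.

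Our first result keeps track of lattices. It concerns the category $\Perf^{\an}(X^{\Syn})$ of perfect complexes on the locus where $p$ and the Hodge--Tate ideal do not both vanish (Definition \ref{def:ansyn}). This is the analogue for $F$-gauges of the analytic $F$-crystals of \cite{GR}.

\begin{mainthm}\label{thm:A}
Let $X$ be qcqs and $F$-finite. There is a Cartesian square
\[\begin{tikzcd}
\Perf^{\an}(X^{\Syn})\ar{r}{\Beil}\ar{d}[swap]{\Tet}&\fIsoc(X)\ar{d}{\cE}\\
\Dl(X_\eta,\Z_p)\ar{r}{\otimes\O_{\FF}}&\Perf(\FF_{X_\eta}),
\end{tikzcd}\]
and every object of $\Perf^{\an}(X^{\Syn})$ is a retract of the image of a perfect $F$-gauge.
\end{mainthm}

Inverting $p$ gives the main theorem.

\begin{mainthm}\label{thm:B}
Let $X$ be qcqs and $F$-finite. Then $\Beil$ is an equivalence
\[\Perf(X^{\Syn})_\Q\simeq\fIsoc^{\adm}(X)\]
onto the full subcategory of admissible objects. In particular, for every perfect $F$-gauge $E$ the following square is Cartesian:
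\[\begin{tikzcd}
\RG(X^{\Syn},E)[1/p]\ar{r}\ar{d}&\RG(\bar X^{\Syn},E)[1/p]\ar{d}\\
\RG(X^{\dR,+},E)[1/p]\ar{r}&\RG(X^{\dR},E)[1/p].
\end{tikzcd}\]
\end{mainthm}

For singular $X$ the idempotent completion cannot be omitted (Example \ref{ex:idem}). For smooth $X$ it is unnecessary.

\begin{corollary}[Corollary \ref{cor:smooth}]
Theorem \ref{thm:pen} holds for every smooth quasicompact $X$ over $\O_K$.
\end{corollary}

We do not know whether $F$-finiteness can be dropped. A related fiber product description, for a different object (the rational analytic syntomification of a smooth Berkovich space), is given by Hauck in \cite{Hau3}.

\textbf{Overview of the proofs}. In \S2 we show that perfect complexes on the analytic locus satisfy descent along the covers obtained by extracting $p$-power roots of coordinates. This reduces Theorem \ref{thm:A} to semiperfectoid rings, where $F$-gauges are windows over a frame. The key step is Theorem \ref{thm:dwork}: for windows with weights in a fixed interval, adjoining a suitable fraction $u^hx^{m-h}/p$ to the frame does not change the category, even integrally. After inverting $p$ the enlarged frame classifies filtered $F$-isocrystals, and full faithfulness follows. The enlarged frame is also $p$-adic, so Beauville--Laszlo gluing applies to it. This lets us descend a lattice from the perfection of the frame to a finite Frobenius twist. Near the boundary $p=0$ such a twist makes no difference, and we obtain essential surjectivity (Theorem \ref{thm:perfection}).

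Several of the methods are adapted from earlier work. The rational part of Theorem \ref{thm:dwork} is Dwork's trick as used by Berger \cite{Ber} and Kisin \cite{Kis}. Its integral part is modeled on comparisons of windows in small weights, such as \cite{CL}. Descent from the perfection replaces the approximation of Frobenius matrices in Kedlaya--Liu \cite[\S7.1]{KL}. The idea of controlling descent data through the Beilinson fiber square is from \cite{BS2}.

\textbf{Notation}. Categories are stable $\infty$-categories, and $\cC^\natural$ is the idempotent completion. We use freely that $M\oplus M[1]$ lies in $\cC$ for $M\in\cC^\natural$; passing from $M$ to $M\oplus M[1]$ is called \emph{doubling}. For an endofunctor $\varphi^*$ of $\cC$, we write $\cC^\varphi$ for the category of objects $M$ with an isomorphism $\varphi^*M\simeq M$. Rings are animated. Tensor products, completions and quotients by elements are derived, and graded rings are completed degreewise. The generic fiber $X_\eta$ is regarded as a diamond. The category $\Dl(X_\eta,\Z_p)$ consists of the $p$-complete pro-\'etale complexes whose reduction modulo $p$ is bounded with finite locally constant cohomology.

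\section{Preliminaries}

\subsection{Stacks}\label{sec:stacks}

We use the stacks $X^{\Prism}$, $X^{\Nyg}$, $X^{\dR}$ and $X^{\dR,+}$ of \cite{Bha}, in the derived form of \cite[\S6]{GM}. They are defined by transmutation, so they commute with fiber products in $X$ and respect open covers. The maps $j_{\dR},j_{\HT}:X^{\Prism}\to X^{\Nyg}$ are quasicompact open immersions with disjoint images, pulled back from the case of $\Spf\Z_p$. Their composites with the structure map $X^{\Nyg}\to X^{\Prism}$ are the identity and the Frobenius $\varphi$, and
\[\Perf(X^{\Syn})=\Eq\bigl(j_{\dR}^*,j_{\HT}^*:\Perf(X^{\Nyg})\rightrightarrows\Perf(X^{\Prism})\bigr).\]
The stack $X^{\dR}=\bar X^{\Prism}$ maps to both $\bar X^{\Syn}$ and $X^{\dR,+}$, compatibly with their maps to $X^{\Syn}$; see \cite[\S3]{Hau2}. This defines $\Beil$.

Put $\sR=\Z_p[p^{1/p^\infty}]^\wedge$, $\sA=W(\sR^\flat)$, $x=[p^\flat]$ and $\xi=x-p$. The Hodge--Tate ideal of $\sA$ is $(\varphi(\xi))$. Let
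\[\sN=\sA[u,t]/(ut-\xi),\qquad \deg u=1,\quad\deg t=-1,\]
be the Rees algebra of the Nygaard filtration, graded so that $\Fil^i$ sits in degree $i$. Let $\sigma:\sN\to\sA$ be the ring map extending $\varphi$ with $\sigma(u)=1$ and $\sigma(t)=\varphi(\xi)$. \emph{Complete} will mean $(p,x)$-complete. For a complete graded $\sA$-algebra $B$, the perfect complexes on $\Spf B/\G_m$ form the thick subcategory $\Perf(B)$ of graded modules generated by the free ones. (Induct on the Tor amplitude modulo $(p,x)$ and lift idempotents, as in the ungraded case.)

\begin{definition}
A \emph{chart} is a $p$-complete $\sR$-algebra $R$ such that Frobenius is surjective on $\pi_0(R)/p$.
\end{definition}

We need three known facts.
\begin{enumerate}
\item[(a)] Let $R$ be a chart, $A=\Prism_R$ its prismatic cohomology, and $N$ the Rees algebra of the Nygaard filtration. These are animated rings, with $R^{\Prism}=\Spf A$ and $R^{\Nyg}=\Spf N/\G_m$. The map $j_{\dR}$ comes from $\tau:N\to N/(t-1)=A$. The map $j_{\HT}$ comes from the composite $\sigma:N\to A$ of the filtered Frobenius $N\to A[u,t]/(ut-\varphi(\xi))$ with $u\mapsto1$. See \cite[\S5.5]{Bha} and \cite[Theorem 6.11.7]{GM}.
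\item[(b)] The stack $\sR^{\dR,+}$ is the Rees stack of the divided power filtration on $\sA_{\cris}$, whose Rees algebra is $\sN[u^n/n!]^\wedge$. By base change, a chart has $R^{\dR}=\Spf A_{\cris}$ and $R^{\dR,+}=\Spf H/\G_m$, where $A_{\cris}=A\hot_{\sA}\sA_{\cris}$ and $H=N\hot_{\sN}\sN[u^n/n!]^\wedge$.
\item[(c)] Let $P=\Spf\Z_p\langle T_1,\dots,T_n\rangle$ and $\tilde P=\Spf\sR\langle T_1^{1/p^\infty},\dots,T_n^{1/p^\infty}\rangle$. Then $\tilde P^{\Nyg}\to P^{\Nyg}$ is affine and faithfully flat. It factors through a faithfully flat affine cover of $P^{\Nyg}$ by the Rees stack of a Breuil--Kisin prism, which is regular and Noetherian. See \cite[Remark 5.5.19]{Bha} and \cite[\S2.2]{Pen}.
\end{enumerate}

Suppose $X=\Spf R$ is $F$-finite. Choose $X\to P$ so that the $T_i$ generate $\pi_0(R)/p$ as an algebra over its $p$th powers. We call $\tilde X=X\times_P\tilde P\to X$ a \emph{root cover}. Every term of its \v Cech nerve is the formal spectrum of a chart. By (a) and flat descent, $X^{\Nyg}\to P^{\Nyg}$ is affine. Similarly, $X^{\dR,+}\to X^{\Nyg}$ is affine by (b).

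\subsection{The analytic locus}

Let $\cS$ be a formal stack over $\Z_p^{\Prism}$, with Hodge--Tate ideal $I$ and quasicoherent derived category $\D(\cS)$. Put $K_n=\O/(p^n,I^n)$, and let $J_n$ be the fiber of $\O\to K_n$. An object is \emph{torsion} if it lies in the thick tensor ideal generated by $K_1$. This notion does not change if $I$ is replaced by $\varphi^*I$, which is $I^p$ modulo $p$.

Let $\cQ(\cS)$ be the idempotent completion of the quotient of $\D(\cS)$ by the torsion objects. The tower $J_n\otimes M$ is pro-zero for torsion $M$, so
\begin{equation}\label{eq:hom}
\Hom_{\cQ(\cS)}(M,M')=\colim_n\Hom(J_n\otimes M,M').
\end{equation}

\begin{definition}
We let $\Perf^{\an}(\cS)\subset\cQ(\cS)$ be the full subcategory of retracts of perfect complexes. We call $\cS$ \emph{good} if $\D(\cS)$ is compactly generated and its compact objects are exactly the torsion perfect complexes.
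\end{definition}

By \eqref{eq:hom}, the functor $\Perf(\cS)\to\Perf^{\an}(\cS)$ is fully faithful after inverting $p$. If $p$ divides a power of $I$, then $\Perf^{\an}(\cS)=\Perf(\cS)_\Q$. For a complete graded $\sA$-algebra $B$ the stack $\Spf B/\G_m$ is good, and we write $\Perf^{\an}(B)$ and $\cQ(B)$ for its categories. Then $\Perf^{\an}(B)$ is $\Perf(B[1/p])$ if $p$ divides a power of $x$ in $B$, and it is $\Perf(B[1/x])$ if $x$ divides $p$.

The next lemma is a variant of the Fredholm arguments of Clausen--Scholze and Andreychev \cite{And}.

\begin{lemma}\label{lem:fredholm}
If $\cS$ is good, then every dualizable object of $\cQ(\cS)$ lies in $\Perf^{\an}(\cS)$.
\end{lemma}

\begin{proof}
After doubling, the object and its dual are represented by $M,M'\in\D(\cS)$. Replacing $M'$ by some $J_n\otimes M'$, we may assume that evaluation is an actual map $M'\otimes M\to\O$. Represent coevaluation by $c:J_n\to M\otimes M'$. The obstruction to extending $c$ to $\O$ is a map $K_n[-1]\to M\otimes M'$. As $K_n$ is compact and $M$ is a filtered colimit of compact objects, the obstruction factors through $C\otimes M'$ for some compact $C\to M$. Let $q:M\to M_1$ be the cone of $C\to M$. Then $(q\otimes1)c$ extends to $c_1:\O\to M_1\otimes M'$. Define
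\[e:M\xrightarrow{c_1\otimes 1}M_1\otimes M'\otimes M\longrightarrow M_1 .\]
In $\cQ(\cS)$ the map $q$ is invertible and equals $e$. So $\cone(q-e)\simeq M\oplus M[1]$ there.

It remains to see that $\cone(q-e)$ is perfect. By compactness, $K_1\otimes c_1$ factors through $C'\otimes M'$ for some compact $C'\to K_1\otimes M_1$. Hence $K_1\otimes e$ factors through $C'$. Modulo compact objects, $K_1\otimes(q-e)$ therefore equals the isomorphism $K_1\otimes q$. So $K_1\otimes\cone(q-e)$ is compact, hence perfect. This suffices, because $(p,I)$ is nilpotent on every test ring.
\end{proof}

Call $f:\cS'\to\cS$ a \emph{descendable cover} if it is either affine or a finite cover by quasicompact opens, and $\O$ lies in the thick tensor ideal generated by $f_*\O$. The last condition is automatic for open covers. Descendable covers are stable under base change.

\begin{proposition}\label{prop:descent}
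Let $f:\cS'\to\cS$ be a descendable cover with \v Cech nerve $\cS^\bullet$. Then $\Perf^{\an}(\cS)\to\Tot\Perf^{\an}(\cS^\bullet)$ is fully faithful. It is an equivalence if $\cS$ is good.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fredholm} it is enough to show $\cQ(\cS)\simeq\Tot\cQ(\cS^\bullet)$, since dualizability in a limit is checked termwise. We follow \cite[Proposition 3.22]{Mat}. The functors $f^*$ and $f_*$ preserve torsion objects. They thus induce adjoint functors on $\cQ$, which satisfy base change and the projection formula, and $f^*$ is conservative.

Let $Y^\bullet$ be a cosimplicial object of $\cQ(\cS)$ such that $f^*Y^\bullet$ splits. Consider the $V\in\D(\cS)$ for which the Tot tower of $Y^\bullet\otimes V$ is pro-constant. As $\cQ(\cS)$ is idempotent complete, they form a thick tensor ideal. It contains $f_*\O$, hence $\O$. So $\Tot Y^\bullet$ exists and is preserved by every exact functor. The descent criterion \cite[Corollary 4.7.5.3]{HA} now applies.
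\end{proof}

We also need Beauville--Laszlo gluing, in the following standard form.

\begin{lemma}\label{lem:excision}
Let $F:\cC\to\cC'$ be an exact functor of small idempotent complete categories, and let $\cK\subset\cC$ be thick. Suppose that $F$ induces isomorphisms on $\Hom(C,M)$ and $\Hom(M,C)$ for all $C\in\cK$ and $M\in\cC$. Then
\[\cC\simeq\cC'\times_{(\cC'/F\cK)^\natural}(\cC/\cK)^\natural.\]
\end{lemma}

\begin{proof}
The fiber of $\Hom_\cC(M,M')\to\Hom_{\cC/\cK}(M,M')$ is the colimit of $\Hom(M,C)$ over $C\in\cK_{/M'}$. This is unchanged by $F$, which gives full faithfulness. After doubling, an object of the fiber product is given by $M\in\cC$ and a roof $FM\leftarrow M''\to M'$ whose cones lie in $F\cK$. By the hypothesis, first $M''$ and then $M'$ come from $\cC$. So the image is dense, and $\cC$ is idempotent complete.
\end{proof}

\subsection{Compact generation}

We will use Neeman's form of Thomason's theorem \cite[Theorem 2.1]{Nee}. Let $j^*$ be a localization of a compactly generated category whose kernel is generated by compact objects. Then for each compact $C$ in the quotient, any map $C\oplus C[1]\to j^*M$ is the image of a map from a compact object to $M$.

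\begin{proposition}\label{prop:good}
Let $X$ be qcqs and $F$-finite. Then $X^{\Nyg}$ is good, and so is every stack affine over it. If $X$ is affine and $\tilde X\to X$ is a root cover, then $\tilde X^{\Nyg}\to X^{\Nyg}$ is a descendable cover.
\end{proposition}

\begin{proof}
\emph{Step 1: the quasicoherent sheaves on $P^{\Nyg}$ that are killed by a power of $(p,I)$ have no cohomology above some fixed degree.} It suffices to treat sheaves on the locus $p=I=0$. Let $\mathcal Z$ be this locus in $\Z_p^{\Nyg}$. Its open part $t\ne0$ is $B\G_m^\sharp$ over $\F_p$ \cite[\S3.4]{BL1}. Its closed part $t=0$ is closed in $\G_a^{\dR}/\G_m$ \cite[Proposition 5.3.7]{Bha}. Both have cohomological dimension at most $1$. For a sheaf $\cG$ on $\mathcal Z$, the kernel and cokernel of $\cG\to\cG[1/t]$ are unions of sheaves killed by powers of $t$. So $\mathcal Z$ has finite cohomological dimension.

Over $\mathcal Z$, the stack $P^{\Nyg}$ is the $n$th fiber power of the ring stack $\G_a^{\Nyg}$. By the definition of a filtered Cartier--Witt divisor \cite[\S5.3]{Bha}, the map from $\G_a^{\Nyg}$ to the pullback of $\G_a^{\HT}$ is a torsor under $\G_a^\sharp/\mathbf V(\mathcal L)^\sharp$, for a line bundle $\mathcal L$. Moreover $\G_a^{\HT}$ is a gerbe over $\G_a$ banded by a form of $\G_a^\sharp$ \cite[Proposition 5.12]{BL2}. Locally on the target, each of these two maps is affine over $B\G_a^\sharp$, which has cohomological dimension $1$. This proves the claim.

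\emph{Step 2: the case $X=P$.} By fact (c), torsion coherent sheaves on $P^{\Nyg}$ are perfect, and their duals have uniformly bounded amplitude. Also, by the usual argument for comodules, a sheaf killed by a power of $(p,I)$ is the union of its coherent subsheaves.

Let $f:\tilde P^{\Nyg}\to P^{\Nyg}$, and let $Q$ be the cone of $\O\to f_*\O$, which is flat. Then
\[\Hom(Q^{\otimes k},\O)=\lim_j\Hom(Q^{\otimes k}\otimes K_j^\vee,\O).\]
Each $Q^{\otimes k}\otimes K_j^\vee[2]$ is a sheaf killed by a power of $(p,I)$. It is a countable union of coherent subsheaves, because the Rees algebras of $\tilde P$ and $\tilde P\times_P\tilde P$ are countable modulo $(p,I)$, by the Hodge--Tate comparison. By Step 1, the cohomology of $\Hom(Q^{\otimes k},\O)$ thus vanishes above a degree independent of $k$. So $(Q[-1])^{\otimes k}\to\O$ is null for large $k$, and $f$ is descendable \cite[Proposition 3.27]{Mat}.

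The objects $V$ for which $\RG(K_1\otimes V\otimes-)$ commutes with colimits form a thick tensor ideal. It contains $f_*\O$, hence $\O$. Therefore torsion perfect complexes are compact. Suppose $M$ is right orthogonal to all of them. Then $\RG(\cG\otimes M)=0$ for all torsion coherent $\cG$, hence also for $\cG=K_1\otimes f_*\O(i)$. All graded pieces of $K_1\otimes f^*M$ then vanish, so $M=0$. Thus $P^{\Nyg}$ is good.

\emph{Step 3: general $X$.} Goodness passes to stacks that are affine over a good one, and descendability is stable under base change. This settles the case of affine $X$. Still for affine $X$, let $U$ be the complement of $V(f_1,\dots,f_r)$. The $f_i$ define endomorphisms of $K_1$ on $X^{\Nyg}$, by means of $X^{\HT}\to X$. Their Koszul complex $G$ is a torsion perfect complex whose support is the complement of $U^{\Nyg}$. So the kernel of restriction to $U^{\Nyg}$ is generated by the compact objects $G\otimes C$ with $C$ compact.

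Now write a general $X$ as $X'\cup X''$ with $X''$ affine, and induct on the size of an affine cover. Torsion perfect complexes are compact by Mayer--Vietoris. By Neeman's theorem on $X''$, the double of any torsion perfect complex on $X'^{\Nyg}$ extends to $X^{\Nyg}$. These extensions, together with the objects $G\otimes C$ for $U=X'\cap X''$, generate.
\end{proof}

\begin{definition}\label{def:ansyn}
We set
\[\Perf^{\an}(X^{\Syn})=\Eq\bigl(j_{\dR}^*,j_{\HT}^*:\Perf^{\an}(X^{\Nyg})\rightrightarrows\Perf^{\an}(X^{\Prism})\bigr).\]
\end{definition}

\begin{proposition}\label{prop:dense}
Let $X$ be qcqs and $F$-finite. Every object of $\Perf^{\an}(X^{\Syn})$ comes from $\Perf(X^{\Syn})$ after doubling twice.
\end{proposition}

\begin{proof}
Let $j=j_{\dR}\sqcup j_{\HT}$. The reduced complement of its image in $\Z_p^{\Nyg}$ has a torsion coherent, hence perfect, structure sheaf. As in Step 3 above, it follows that the kernel of $j^*$ on $\D(X^{\Nyg})$ is generated by compact objects.

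After one doubling, the object is given by $V\in\Perf(X^{\Nyg})$ and a roof of perfect complexes $j_{\dR}^*V\to V'\leftarrow j_{\HT}^*V$ whose fibers $C_1,C_2$ are torsion. Double again. By Neeman's theorem, the map $(C_1,C_2)\to j^*V$ on $X^{\Prism}\sqcup X^{\Prism}$ then extends to a map $C\to V$ with $C$ torsion and perfect. Both restrictions of its cone are identified with $V'$. So the cone is a perfect $F$-gauge, and it represents the given object.
\end{proof}

On $\bar X^{\Nyg}$ and $X^{\dR,+}$ the Hodge--Tate ideal is generated by $p$. In particular $\Perf^{\an}(\bar X^{\Syn})=\Perf(\bar X^{\Syn})_\Q$, and restriction defines $\Beil:\Perf^{\an}(X^{\Syn})\to\fIsoc(X)$.

\section{Windows and the semiperfectoid case}

\subsection{Dwork's trick in all weights}

Consider graded $\sN$-algebras $N$ for which $\gr N:=N/t$ lives in degrees $\ge0$. We write $\Fil^iA$ for the part of degree $i$, and call $A=\Fil^0A=N/(t-1)$ the \emph{underlying ring}. Let $\tau:N\to A$ be the projection. For an interval $w=[a,a+h]$ of length $h$, let $\Perf_w(N)\subset\Perf(N)$ be the thick subcategory generated by the free modules $F_i$ on one generator of degree $i\in w$. The union of these subcategories is $\Perf(N)$.

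\begin{lemma}\label{lem:filt}
Suppose $N'\to N$ is an isomorphism on $\gr^i$ for $i<h$, and $w$ has length $h$. Then
\[\Perf_w(N')\simeq\Perf_w(N)\times_{\Perf(A)}\Perf(A').\]
\end{lemma}

\begin{proof}
Let $C_i=\cone(t:F_i\to F_{i+1})$ for $a\le i<a+h$, and let $\cK$ be the thick subcategory that they generate. For $j\in w$ we have
\[\Hom(F_j,C_i)=\gr^{j-i-1}N,\qquad\Hom(C_i,F_j)=\gr^{i-j}N[-1].\]
Both indices are less than $h$, so Lemma \ref{lem:excision} applies. The quotient by $\cK$ is generated by $F_a$, and $\Hom(F_a,C_i)=0$. Hence $(\Perf_w(N)/\cK)^\natural=\Perf(A)$, and likewise for $N'$.
\end{proof}

\begin{definition}
A \emph{frame} is an algebra $N$ as above with a ring map $\sigma:N\to A$ over $\sigma:\sN\to\sA$. We put $\varphi=\sigma|_A$ and
\[\Win_w(N)=\Eq\bigl(\tau^*,\sigma^*:\Perf_w(N)\rightrightarrows\Perf(A)\bigr).\]
The category $\Win(N)$ of \emph{windows} is the union of these. For complete $N$ we define $\Win^{\an}(N)$ in the same way, using $\Perf^{\an}$.
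\end{definition}

By fact (a), a chart $R$ has a complete frame $N$ with $\Win(N)=\Perf(R^{\Syn})$ and $\Win^{\an}(N)=\Perf^{\an}(R^{\Syn})$.

Write $B\langle f/g\rangle$ for the completion of $B[Y]/(gY-f)$, and put $B_{\le m}=B\langle x^m/p\rangle$. For a complete frame $N$ and integers $m\ge1$ and $0\le h\le m$, put
\[N_{m,h}=N\langle u^hx^{m-h}/p\rangle,\]
so that $N_{m,0}=N_{\le m}$. These algebras have the following properties.
\begin{enumerate}
\item[(i)] The underlying ring of $N_{m,h}$ is $A_{\le m}$, because $\xi\equiv x$ modulo $p$.
\item[(ii)] The cone of $\gr^iN\to\gr^iN_{m,h}$ is zero for $i<h$, and it is killed by a power of $p$ for every $i$. Indeed, filter by the degree in $Y$. The successive quotients after the first are $(\gr N/p)\,Y^k$, and they live in degrees $\ge kh$. For $h=0$ the filtration splits, since $x^m=p^m$ in $\gr N$.
\item[(iii)] There are maps $N_{m+1,h}\to N_{m,h}$ and $N_{\le m}\to N_{m,h}$. By (i) and (ii), the second is an isomorphism after inverting $p$.
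\item[(iv)] For $h<m$, the map $\sigma$ extends to $N_{m,h}\to A_{\le p(m-h)}$, since $\sigma(u^hx^{m-h})=x^{p(m-h)}$. So $N_{m,h}$ is a frame when $p(m-h)\ge m$.
\end{enumerate}
All of these maps arise by base change from the case $N=\sN$, where the rings are discrete and $p$-torsionfree. The evident diagrams therefore commute coherently.

\begin{theorem}\label{thm:dwork}
Let $N$ be a complete frame and let $w$ have length $h$.
\begin{enumerate}
\item If $p(m-h)>m$, then $\Win_w(N)\to\Win_w(N_{m,h})$ is an equivalence.
\item For all $m\ge1$, $\Win_w(N_{\le m+1}[1/p])\to\Win_w(N_{\le m}[1/p])$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), note that $\sigma$ lifts to $\tilde\sigma:N_{m,h}\to A_{\le m+1}$ by (iv). By (ii) and Lemma \ref{lem:filt}, an object of $\Win_w(N_{m+1,h})$ is a tuple $(V,M,\alpha,\beta)$. Here $V\in\Perf_w(N_{m,h})$ and $M\in\Perf(A_{\le m+1})$, and
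\[\alpha:M\otimes A_{\le m}\simeq\tau^*V,\qquad\beta:\tilde\sigma^*V\simeq M.\]
The pair $(M,\beta)$ is a contractible choice. What remains is $V$ with an isomorphism $\sigma^*V\simeq\tau^*V$. Thus $\Win_w(N_{m+1,h})\simeq\Win_w(N_{m,h})$, and the same holds for all larger $m$. Statement (2) follows from the same argument, using $\sigma:N_{\le m}\to A_{\le pm}$ and (ii) with $p$ inverted.

To finish (1) we need $\Win_w(N)=\lim_m\Win_w(N_{m,h})$. By Lemma \ref{lem:filt} it suffices to show that $\Perf(A)=\lim_m\Perf(A_{\le m})$. The map of discrete rings $\sA_{\le m+n}/x^n\to\sA_{\le m}/x^n$ kills the generator $x^{m+n}/p$, so it factors through $\sA/x^n$. Hence the pro-rings $\{\sA/x^n\}_n$ and $\{\sA_{\le m}/x^n\}_{m,n}$ are isomorphic. Base change to $A$ gives
\[\lim_m\Perf(A_{\le m})=\lim_{m,n}\Perf(A_{\le m}/x^n)=\lim_n\Perf(A/x^n)=\Perf(A).\qedhere\]
\end{proof}

Write $\Win_\Q(N)$ for the category $\Win(N_{\le m}[1/p])$, which is independent of $m$. Mapping complexes of windows commute with inverting $p$. So the theorem and (iii) give the following.

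\begin{corollary}\label{cor:ff}
For a complete frame $N$, the functor $\Win(N)[1/p]\to\Win_\Q(N)$ is fully faithful.
\end{corollary}

\begin{proposition}\label{prop:isoc}
Let $R$ be a chart with frame $N$. Then $\fIsoc(\Spf R)\simeq\Win_\Q(N)$, compatibly with the functors from $\Win^{\an}(N)$.
\end{proposition}

\begin{proof}
If $\varphi(\xi)=\sigma(t)$ is invertible in the underlying ring $A'$ of a frame $N'$, then $\sigma$ factors through $N'[1/t]=A'[t^{\pm1}]$. Hence $\sigma^*=\varphi^*\tau^*$, and
\[\Win(N')=\Perf(A')^\varphi\times_{\Perf(A')}\Perf(N').\]
In both $\sA_{\cris}$ and $\sA_{\le1}$, the element $\varphi(\xi)$ is $p$ times a unit. So the formula applies to $N_{\le1}[1/p]=N_{1,1}[1/p]$. It also applies to the frame of $R/p$ with $p$ inverted, whose associated graded vanishes. We obtain
\begin{align*}
\Win_\Q(N)&=\Perf(A_{\le1}[1/p])^\varphi\times_{\Perf(A_{\le1}[1/p])}\Perf(N_{1,1}[1/p]),\\
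\fIsoc(\Spf R)&=\Perf(A_{\cris}[1/p])^\varphi\times_{\Perf(A_{\cris}[1/p])}\Perf(H[1/p]).
\end{align*}
The inclusion $\sN[u^n/n!]\subset\sN[u/p]$ induces $H\to N_{1,1}$, and hence a functor from the second category to the first. It is compatible with base change from $N$.

To see that this functor is an equivalence, we compare the two factors. The maps $\gr\sN=\sR[u]\to\sR[u^n/n!]\to\sR[u/p]$ are isogenies in each degree. So $H[1/p]\to N_{1,1}[1/p]$ is an isomorphism on $\gr$, and Lemma \ref{lem:filt} applies for every $w$. Next, $\varphi(\sA_{\le1})\subset\sA_{\le p}\subset\sA_{\cris}$. This gives a map $A_{\le1}\to A_{\cris}$ whose composites with $A_{\cris}\to A_{\le1}$, in either order, are the Frobenii. So $\Perf(A_{\cris}[1/p])^\varphi\simeq\Perf(A_{\le1}[1/p])^\varphi$.
\end{proof}

\subsection{The boundary}

For a complete graded $\sA$-algebra $B$ and $m\le m'$, put $B_{\ge m}=B\langle p/x^m\rangle$ and $B_{[m,m']}=B_{\ge m}\hot_BB_{\le m'}$. The following categories play the role of modules over the integral and the full Robba ring:
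\[\cRi(B)=\colim_m\Perf(B_{\ge m}[1/x]),\qquad\cR(B)=\colim_m\lim_{m'}\Perf(B_{[m,m']}[1/p]).\]
Since $\varphi(x)=x^p$, they are functorial for $\varphi$-semilinear maps. They do not change if the $\sA$-algebra structure is twisted by $\varphi$.

\begin{proposition}\label{prop:glue}
For a complete frame $N$ with underlying ring $A$,
\[\Win^{\an}(N)\simeq\Win_\Q(N)\times_{\cR(A)^\varphi}\cRi(A)^\varphi.\]
\end{proposition}

\begin{proof}
Let $B$ be $N$ or $A$. The derived hypersurface $pY_1=x^{m'}Y_0$ in $\mathbf P^1_B$ has $\RG(\O)=B$, because $\O(-1)$ is acyclic. Its completed \v Cech complex presents $B$ as the fiber of a map from $B_{\le m'}\oplus B_{\ge m'}$ to a $B_{\le m'}$-module. As $B_{\ge m'}$ is a $B_{\ge m}$-algebra, $B\to B_{\le m'}\times B_{\ge m}$ is a descendable cover.

We have $B_{\le m'}\hot_BB_{\le m'}=B_{\le m'}\langle Y\rangle/(pY)$. So the multiplication map of $B_{\le m'}$ has torsion cone, and the same holds for $B_{\ge m}$. The limit in Proposition \ref{prop:descent} thus reduces to a Mayer--Vietoris square:
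\[\Perf^{\an}(B)\simeq\Perf(B_{\le m'}[1/p])\times_{\Perf(B_{[m,m']}[1/p])}\Perf(B_{\ge m}[1/x]).\]
Take the limit over $m'$ and then the filtered colimit over $m$. For $m\ge2$, the element $\xi=x(1-p/x)$ is invertible in $\sA_{\ge m}[1/x]$, so $t$ is invertible in $N_{\ge m}[1/x]$. Hence $\cRi(N)=\cRi(A)$ and $\cR(N)=\cR(A)$. Under these identifications $\tau^*$ is the identity and $\sigma^*$ is $\varphi^*$. Now take equalizers.
\end{proof}

For vector bundles the next lemma is due to Kedlaya--Liu \cite[\S8.5]{KL}; compare also \cite[\S5.1]{ALM}.

\begin{lemma}\label{lem:perfectoid}
Let $S$ be a perfectoid $\sR$-algebra with generic fiber $S_\eta$, and let $\tilde A=W(S^\flat)$. Then $\cR(\tilde A)^\varphi\simeq\Perf(\FF_{S_\eta})$, and \'etale realization gives $\cRi(\tilde A)^\varphi\simeq\Dl(S_\eta,\Z_p)$. The natural functor between these categories is $L\mapsto L\otimes\O_{\FF}$.
\end{lemma}

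\begin{proof}
Replacing $S$ by its integral closure in $S[1/p]$ changes $\tilde A$ by a map whose kernel and cokernel are killed by $x$. This does not affect $\cR$ or $\cRi$. So we may assume that $S$ is $p$-torsionfree and integrally closed in $S[1/p]$.

The ring $\tilde A_{[m,m']}[1/p]$ is the ring of functions on the affinoid $|x|^{m'}\le|p|\le|x|^m$ in $Y_S=\Spa\tilde A\setminus V(px)$. By analytic descent \cite{And}, the limit over $m'$ in $\cR(\tilde A)$ is the category of perfect complexes on the region $|p|\le|x|^m$ of $Y_S$. The Frobenius translates of this region exhaust $Y_S$. Since $\FF_{S_\eta}=Y_S/\varphi^\Z$, the first assertion follows.

Put $W=W(S^\flat[1/x])$, so that $\Perf(W)^\varphi\simeq\Dl(S_\eta,\Z_p)$ by \cite[Corollary 3.7]{BS2}. Consider the subrings
\[B_m=\tilde A[[z]]/(x^mz-p)=\Bigl\{\sum p^i[a_i]\in W: a_i\in (p^\flat)^{-mi}S^\flat\Bigr\}.\]
There are maps $\tilde A_{\ge m}\to B_m\to\tilde A_{\ge m+1}$. So $\cRi(\tilde A)=\Perf(W^\dagger)$, where $W^\dagger=\bigcup_mB_m[1/x]$. We must show that $\Perf(W^\dagger)^\varphi\to\Perf(W)^\varphi$ is an equivalence.

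\emph{Full faithfulness.} Let $\psi=\varphi^{-1}$. It suffices to show that $1-\psi$ is invertible on $M\otimes(W/W^\dagger)$ for every $M\in\Perf(W^\dagger)^\varphi$. After doubling, $M$ comes from some $M_0\in\Perf(B_{m_0})$, and $\psi_M=x^{-c}F$ for an integer $c\ge0$ and a map $F:\psi^*M_0\to M_0$. Then $\psi$ acts on $M_0\otimes(W/W^\dagger)$ as $F\otimes g$, where $g=x^{-c}\psi$.

The module $W/W^\dagger$ is the filtered colimit of the modules $W/x^{-e}B_m$ with $m\ge m_0$ and $e>2c$. We have $g(x^{-e'}B_m)\subset x^{-c-e'/p}B_m$. So for $e'\ge e$ the submodule $x^{-e'}B_m$ is stable under $g$, and a power of $g$ maps it into $x^{-e}B_m$. Now $W/x^{-e}B_m$ is the derived limit over $i$ of $W/(p^iW+x^{-e}B_m)$. Each of these is the union of the images of the $x^{-e'}B_m$, on which $g$ is nilpotent. As $M_0$ is perfect, the invertibility of $1-F\otimes g$ passes through all of these limits and colimits.

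\emph{Essential surjectivity.} For $L\in\Dl(S_\eta,\Z_p)$, let $M(L)$ be the pro-\'etale cohomology of $L\hot\mathbb A_{\inf}$. It is a complete $\tilde A$-module with an invertible Frobenius. The maps $\tilde A\to M(\Z_p)$ and $M(L)\hot M(L')\to M(L\otimes L')$ are almost isomorphisms with respect to $x^{1/p^\infty}$. Indeed, this can be checked modulo $(p,x)$, and by d\'evissage for $\F_p$-local systems. There it follows from almost purity and the almost acyclicity of $\O^+/p$, by passing to a trivializing finite \'etale cover as in \cite[Lemma 4.12]{Sch}.

The cones of these maps are thus $\tilde A/x$-modules, and they become torsion over $\tilde A_{\ge m}$. So $L\mapsto M(L)\hot\tilde A_{\ge m}$ is a symmetric monoidal functor to $\cQ(\tilde A_{\ge m})$. Every $L$ is dualizable, so Lemma \ref{lem:fredholm} shows that this functor lands in $\Perf(\tilde A_{\ge m}[1/x])$. We obtain an object of $\cRi(\tilde A)^\varphi$. Its base change to $W$ is $\lim_i(M(L)/p^i)[1/x]$, which is the $\varphi$-module of $L$. Its image on the curve is $L\otimes\O_{\FF}$ by construction.
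\end{proof}

\subsection{Descent from the perfection}

Let $R$ be a chart with frame $N$. For $n\ge1$, let $A^{(n)}$ be the ring $A$ viewed as an $\sA$-algebra through $\varphi^n$. Then $N^{(n)}=A^{(n)}[u,t]/(ut-\xi)$ is a complete frame, with $\sigma$ extending $\varphi$ and $\sigma(u)=1$. The filtered Frobenius and $\varphi$ give maps of frames
\[N\to N^{(1)}\to N^{(2)}\to\cdots.\]
Frobenius kills higher homotopy modulo $p$, so the completed colimit $\tilde A$ of the $A^{(n)}$ is a perfect prism. The ring $S=\tilde A/\xi$ is the perfectoidization of $R$ \cite[Corollary 7.3]{BS1}, and it has the same generic fiber as $R$. The completed colimit $\tilde N$ of the $N^{(n)}$ is the frame of $S$.

\begin{theorem}\label{thm:perfection}
The functor
\[\Win^{\an}(N)\to\Win_\Q(N)\times_{\Win_\Q(\tilde N)}\Win^{\an}(\tilde N)\]
is an equivalence.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:dense}, full faithfulness can be tested on objects of $\Win(N)$. We test it after inverting $p$ and modulo $p$. After inverting $p$ it follows from Corollary \ref{cor:ff}, applied to $N$ and to $\tilde N$. Modulo $p$, formula \eqref{eq:hom} amounts to inverting $x$, and hence also $t$. The map to be considered is then the one induced on mapping complexes by
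\[\Perf((A/p)[1/x])^\varphi\to\Perf(S^\flat[1/x])^\varphi.\]
The source is unchanged by taking the colimit along $\varphi$, so we may replace $A/p$ by $\pi_0(A/p)$. This functor is then an equivalence by \cite[Proposition 3.6]{BS2}.

The source of the functor in the theorem is idempotent complete, so it remains to show that the image is dense. By Proposition \ref{prop:dense} for $S$, we may start with $D\in\Win_\Q(N)$, a window $\tilde E\in\Win(\tilde N)$, and an isomorphism $\iota$ between their images in $\Win_\Q(\tilde N)$.

\emph{Step 1: descent to a finite level.} Choose $w$, of length $h$, with $\tilde E\in\Win_w(\tilde N)$ and $D\in\Win_w(N_{\le1}[1/p])$. By Theorem \ref{thm:dwork}(2), $D$ lies in $\Win_w(N_{\le m}[1/p])$ for every $m$. Choose $m$ with $p(m-h)>m$, and let $B=\colim_nN^{(n)}_{m,h}$, without completion. The map $B\to\tilde N_{m,h}$ is an isomorphism modulo $(p,x)$. Since $p$ divides $x^m$ in these rings, it is an isomorphism modulo $p$.

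Apply Lemma \ref{lem:excision} to $\Perf_w(B)$, with $\cK$ generated by the $F_i/p$, and similarly to the underlying rings. Taking equalizers gives
\[\Win_w(B)\simeq\Win_w(\tilde N_{m,h})\times_{\Win_w(\tilde N_{m,h}[1/p])}\Win_w(B[1/p]).\]
So $(\tilde E,\iota,D)$ defines a window over $B$. The functor $\Win_w$ commutes with filtered colimits of frames. For large $n$, this window therefore descends to $N^{(n)}_{m,h}$, together with its rational identification with $D$. By Theorem \ref{thm:dwork}(1) it comes from some $E^{(n)}\in\Win_w(N^{(n)})$. By the same theorem for $\tilde N$, we have $E^{(n)}\otimes\tilde N\simeq\tilde E$. Moreover $E^{(n)}\simeq D\otimes N^{(n)}$ in $\Win_\Q(N^{(n)})$, and these two isomorphisms are compatible with $\iota$.

\emph{Step 2: removing the twist.} We have $\cR(A^{(n)})=\cR(A)$, and the functor $\cR(A)\to\cR(A^{(n)})$ is $(\varphi^*)^n$. It thus induces an equivalence on $\varphi$-equivariant objects. The same holds for $\cRi$. Proposition \ref{prop:glue}, applied to $N$ and to $N^{(n)}$, now gives
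\[\Win^{\an}(N)\simeq\Win_\Q(N)\times_{\Win_\Q(N^{(n)})}\Win^{\an}(N^{(n)}).\]
So $D$ and $E^{(n)}$ define an object of $\Win^{\an}(N)$, and it maps to $(D,\iota,\tilde E)$.
\end{proof}

\section{The isogeny category of perfect \texorpdfstring{$F$}{F}-gauges}

\subsection{The main theorems}\label{sec:proofs}

We first construct the square of Theorem \ref{thm:A}. The $v$-site of $X_\eta$ has a basis of affinoid perfectoid spaces $S_\eta=\Spa(S[1/p],S)$, where $S$ contains a compatible system of $p$-power roots of $p$ and is given with a map $\Spf S\to X$. The categories $\Dl(X_\eta,\Z_p)$ and $\Perf(\FF_{X_\eta})$ are the limits of their values on such $S_\eta$, and both satisfy $v$-descent; see \cite[\S3]{BS2} and \cite[\S2]{AL}.

For such an $S$, with frame $\tilde N$, Propositions \ref{prop:isoc} and \ref{prop:glue} and Lemma \ref{lem:perfectoid} give the required square for $\Spf S$. Its right vertical functor is
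\[\cE:\fIsoc(\Spf S)\simeq\Win_\Q(\tilde N)\to\cR(W(S^\flat))^\varphi\simeq\Perf(\FF_{S_\eta}).\]
Concretely, the proof of Theorem \ref{thm:dwork}(2) extends the $F$-isocrystal from the region $|x|\le|p|$ towards the boundary. In doing so it modifies the complex along each divisor $\varphi^i(\xi)=0$, for $i\ge1$, according to the filtration. So $\cE$ is the usual construction.

Another choice of roots of $p$ multiplies $x$, $\xi$ and $u$ by units. This changes none of the rings involved, and $\sigma^*$ is intrinsic, being restriction to an open substack. So the square is functorial in $S$. Restricting from $X$ to each $\Spf S$ and taking the limit defines the square for $X$, functorially in $X$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The last assertion is Proposition \ref{prop:dense}. Let $\mathcal T(X)$ be the fiber product of the other three corners. We must show that $\Perf^{\an}(X^{\Syn})\to\mathcal T(X)$ is an equivalence.

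If $X$ is the formal spectrum of a chart, then Theorem \ref{thm:perfection} and Proposition \ref{prop:glue} for $\tilde N$ give
\[\Win^{\an}(N)\simeq\Win_\Q(N)\times_{\cR(\tilde A)^\varphi}\cRi(\tilde A)^\varphi.\]
The right side is $\mathcal T(X)$, by Proposition \ref{prop:isoc} and Lemma \ref{lem:perfectoid}.

Next let $X^\bullet\to X$ be the \v Cech nerve of a root cover or of a finite affine open cover. All the stacks in the definitions of $\Perf^{\an}(X^{\Syn})$ and $\fIsoc(X)$ are affine over $X^{\Nyg}$. Their analogues for $X^\bullet$ are obtained by base change from $(X^\bullet)^{\Nyg}\to X^{\Nyg}$. By Propositions \ref{prop:descent} and \ref{prop:good}, both categories satisfy descent along $X^\bullet\to X$. The two lower corners do as well, because the cover induces a $v$-cover of $X_\eta$. So the theorem holds for $X$ once it holds for the terms of $X^\bullet$. Root covers give the affine case. Affine open covers then give the separated case, and finally the general one.
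\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We first recall why $\Dl(X_\eta,\Z_p)[1/p]\to\Perf(\FF_{X_\eta})$ is fully faithful. The $v$-sheaf of complexes $S_\eta\mapsto\RG(\FF_{S_\eta},L\otimes\O)$ is $L[1/p]$. For $L=\Z_p$ this is \cite[Proposition II.2.5]{FS}, and any $L$ lies $v$-locally in the thick subcategory generated by $\Z_p$. Since $X_\eta$ is qcqs, the cohomology of $L[1/p]$ is $\RG(X_\eta,L)[1/p]$. This proves the claim, as lisse complexes are dualizable.

Now take mapping complexes in Theorem \ref{thm:A} and invert $p$. The bottom arrow becomes an isomorphism, hence so does the top one. Thus $\Beil$ is fully faithful on $\Perf(X^{\Syn})_\Q$. Applied to maps $\O\to E$, this is the stated fiber square.

The commutativity of the square in Theorem \ref{thm:A} shows that the image of $\Beil$ consists of admissible objects. Conversely, let $D$ be admissible. Then $\cE(D)$ lies in $\Dl(X_\eta,\Z_p)_\Q$, so $\cE(D\oplus D[1])\simeq L\otimes\O_{\FF}$ for some lisse complex $L$. By Theorem \ref{thm:A}, $D\oplus D[1]$ comes from $\Perf^{\an}(X^{\Syn})$, and so it is a retract of $\Beil(E)$ for a perfect $F$-gauge $E$. Hence $D$ lies in the image of $\Perf(X^{\Syn})_\Q$.
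\end{proof}

\subsection{Formal schemes over \texorpdfstring{$\O_K$}{OK}}

Let $X$ be qcqs and $F$-finite over $\O_K$. Let $k$ be the residue field of $K$, and put $X_s=X\otimes_{\O_K}k$.

\begin{proposition}\label{prop:OK}
Restriction is an equivalence $\Perf(\bar X^{\Syn})_\Q\simeq\Perf(X_s^{\Syn})_\Q$, and
\[\fIsoc(X)\simeq\Perf(X_s^{\Syn})_\Q\times_{\Perf((X/\O_K)^{\dR})_\Q}\Perf((X/\O_K)^{\dR,+})_\Q.\]
\end{proposition}

Here the first factor maps to the base through the inverse of the first equivalence. For ramified $K$ this is the Berthelot--Ogus construction of the connection attached to an $F$-isocrystal, as in \cite[Definition 4.18]{Pen}. With this understood, the category $\Perf_{\fIsoc^\varphi}(X)$ of \cite[Definition 4.17]{Pen} is the same fiber product taken before idempotent completion. It is thus a full subcategory of $\fIsoc(X)$.

\begin{proof}
Let $Y$ be qcqs and $F$-finite over $\F_p$. Then $\Perf(Y^{\Syn})_\Q=\Perf(Y^{\Prism})_\Q^\varphi$. Indeed, this was seen on charts in the proof of Proposition \ref{prop:isoc}, and it follows in general by descent. The Frobenius of $Y$ induces $\varphi$ on $Y^{\Prism}$, so it acts on this category by an equivalence. A power of the Frobenius of $\O_K/p$ factors through $k$. This gives a map $\bar X\to X_s$ whose composites with $X_s\to\bar X$, in either order, are powers of Frobenius. The first claim follows.

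For the second claim, it suffices to show that
\[\Perf(X^{\dR,+})_\Q\simeq\Perf(X^{\dR})_\Q\times_{\Perf((X/\O_K)^{\dR})_\Q}\Perf((X/\O_K)^{\dR,+})_\Q.\]
All four stacks are affine over $X^{\Nyg}$, so by descent we may assume that $X=\Spf R$ for a chart $R$. The two filtered stacks are then the Rees stacks of the Hodge-filtered derived de Rham cohomology of $R$ over $\Z_p$ and over $\O_K$. On $\gr^i$ the map between them is the completion of $\wedge^iL_{R/\Z_p}[-i]\to\wedge^iL_{R/\O_K}[-i]$. It is an isogeny, because $L_{\O_K/\Z_p}$ is killed by a power of $p$. Now apply Lemma \ref{lem:filt} with $p$ inverted.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $X$ be smooth and quasicompact over $\O_K$. Then $\Beil$ gives equivalences
\[\Perf(X^{\Syn})[1/p]\simeq\Perf^{\adm}_{\fIsoc^\varphi}(X)\simeq\fIsoc^{\adm}(X).\]
\end{corollary}

\begin{proof}
The category $\Perf(X^{\Syn})[1/p]$ has a bounded $t$-structure \cite[Proposition 2.14]{Pen}, so it is idempotent complete \cite{LC}. By Theorem \ref{thm:B} it is equivalent to $\fIsoc^{\adm}(X)$.

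It remains to compare with Pentland's category, for which we use three of his results on smooth quasicompact $X$. The category $\Perf_{\fIsoc^\varphi}(X)$ has a bounded $t$-structure \cite[Proposition 4.19]{Pen}. The functor $\Beil$ is $t$-exact; the argument for this in the proof of \cite[Theorem 4.23]{Pen} is local on $X$. Finally, $\Beil$ maps the heart onto the admissible filtered $F$-isocrystals \cite[Corollary 4.1 and Proposition 4.22]{Pen}. Since $\Beil$ is fully faithful by Theorem \ref{thm:B}, its image is closed under shifts and extensions. So the image consists exactly of the objects with admissible cohomology.
\end{proof}

We end by showing that the idempotent completion is needed already for a flat complete intersection.

\begin{example}\label{ex:idem}
Let $X=\Spf\O'$ with $\O'=\Z_p[T]/(T^2-pT)$. It is connected, and its generic fiber consists of two $\Q_p$-points. The proof of Proposition \ref{prop:OK} applies with $\O'$ in place of $\O_K$. So an $F$-isocrystal over $\F_p$ with two filtrations defines an object of $\fIsoc(X)$.

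Take $\Q_pe_1\oplus\Q_pe_2$ with $\varphi(e_1)=pe_2$ and $\varphi(e_2)=pe_1$. Let the first filtration have a single jump, at $1$. Let the second have jumps at $0$ and $2$, with $\Fil^2=\Q_pe_1$. Both are weakly admissible, so the resulting object $D$ is admissible by \cite{CF}. By Theorem \ref{thm:B}, it comes from $\Perf(X^{\Syn})_\Q$.

Suppose that $D\simeq\Beil(E)$ for a perfect $F$-gauge $E$. Restrict $E$ to $(X/\O')^{\dR,+}=X\times\mathbf A^1/\G_m$ and take $\gr^1$. This is a perfect complex over the local ring $\O'$ with Euler characteristic $2$ at one generic point and $0$ at the other, which is impossible. Hence $\Perf(X^{\Syn})[1/p]$ is not idempotent complete.
\end{example}

\end{document}
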